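\documentclass[12pt]{amsart}
\usepackage{amsthm, amssymb, yhmath, fullpage}

\newtheorem{theorem}{Theorem}[subsection]
\numberwithin{equation}{theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{hypothesis}[theorem]{Hypothesis}

\newcommand{\calA}{\mathcal{A}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calW}{\mathcal{W}}
\newcommand{\frakm}{\mathfrak{m}}
\newcommand{\frako}{\mathfrak{o}}
\newcommand{\frakq}{\mathfrak{q}}
\newcommand{\frakU}{\mathfrak{U}}
\newcommand{\Dcap}{\wideparen{\mathcal{D}}}
\newcommand{\hotimes}{\mathbin{\widehat{\otimes}}}
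\newcommand{\Lotimes}{\otimes^{\mathbf{L}}}
\newcommand{\tate}[1]{\langle #1 \rangle}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Kos}{Kos}
\DeclareMathOperator{\length}{length}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spen}{Spen}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title{Proper direct images of $\wideparen{\mathcal{D}}$-modules:
Coadmissibility and weak holonomicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be a proper morphism of smooth rigid analytic spaces over a complete nonarchimedean field of mixed characteristic. We prove that the direct image along $f$ of a coadmissible module over the Ardakov--Wadsley sheaf of differential operators has coadmissible cohomology; Bode had proved this for projective morphisms. We also prove that the direct image does not increase the amount by which the dimension of a module exceeds that of the underlying space. In particular, weakly holonomic modules are stable under proper direct images. This answers a question of Bode and Wiersig, which was open even for projective morphisms. As an application, all higher direct images of a Gauss--Manin connection along a Zariski open immersion are weakly holonomic.
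\end{abstract}

\maketitle

\section*{Introduction}

Kashiwara's direct image theorem \cite{kashiwara} says that integration along the fibers of a projective morphism of complex manifolds takes a coherent $\calD$-module with a good filtration to a complex with coherent cohomology, and that it preserves holonomicity. The second assertion comes from an estimate for characteristic varieties, together with the fact that a Lagrangian correspondence carries isotropic varieties to isotropic varieties. The theorem explains why integrals depending on parameters satisfy maximally overdetermined systems of differential equations.

We prove here the corresponding theorem for differential operators of infinite order on $p$-adic analytic spaces, for all proper morphisms. We first describe the problem, then the result and the method, and finally the sources of the techniques we use.

\subsection{Weakly holonomic modules}

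Let $K$ be a complete nonarchimedean field of mixed characteristic $(0,p)$ and let $X$ be a smooth rigid analytic space over $K$. Ardakov and Wadsley \cite{aw1} constructed a sheaf $\Dcap_X$ of differential operators of infinite order on $X$. Its \emph{coadmissible} modules, in the sense of Schneider--Teitelbaum \cite{st}, take the place of coherent $\calD$-modules. Ardakov, Bode, and Wadsley \cite{abw} used Ext groups to attach a dimension $d(\calM)$ to a coadmissible module $\calM$, and proved Bernstein's inequality $d(\calM) \geq \dim X$ for $\calM \neq 0$. They call $\calM$ \emph{weakly holonomic} if $d(\calM) \leq \dim X$. (They take $K$ to be discretely valued; for the homological theory over general $K$, see \cite{bode-auslander}.)

Weak holonomicity is preserved by duality and by closed immersions \cite{abw}. On the other hand, a weakly holonomic module may have infinite length and fibers of infinite dimension \cite[\S 8]{abw}, and its direct image along an open immersion may fail to be coadmissible \cite{bitoun-bode}. The usual algebraic proofs of stability, which pass through open immersions or through fibers, are therefore unavailable.

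Bode \cite{bode-six} defined a direct image functor $f_+$ for every morphism $f: X \to Y$ of smooth spaces. He showed that it preserves coadmissibility when $f$ is projective and $K$ is discretely valued, and suggested in his introduction that this should extend to proper morphisms. Whether $f_+$ preserves weak holonomicity remained unknown even for projective $f$. Bode and Wiersig \cite[\S 1]{bode-wiersig} list this among the fundamental open questions of the theory.

\subsection{The direct image theorem}

Our main result (Theorem~\ref{T:main}) settles both problems. Let $f: X \to Y$ be a proper morphism of smooth rigid analytic spaces over $K$, and let $\calM$ be a coadmissible $\Dcap_X$-module. Then every cohomology sheaf $H^i(f_+\calM)$ is a coadmissible $\Dcap_Y$-module, and
\[
d(H^i(f_+\calM)) - \dim Y \leq d(\calM) - \dim X.
\]
In particular, if $\calM$ is weakly holonomic, then so is every $H^i(f_+\calM)$. The valuation of $K$ need not be discrete, the spaces need not be algebraic or have good reduction, and no Frobenius structure is required.

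One consequence concerns a Gauss--Manin connection $\calE$ on a Zariski open subspace $j: U \to X$. Bode and Wiersig proved that $j_*\calE$ is weakly holonomic when the complement of $U$ is an algebraic strict normal crossings divisor, and expected the same for all $R^ij_*\calE$ with no condition on the complement. We confirm this in Corollary~\ref{C:gauss-manin}.

\subsection{Supports in characteristic $p$}

A coadmissible module is an inverse limit of finitely generated modules over Banach algebras whose unit balls are commutative modulo $p$. Each of these modules has a support, which is a variety over the residue field, and the dimensions of these supports compute $d(\calM)$. One would like to run Kashiwara's argument with these supports. This fails because of inseparability: in Example~\ref{exa:inseparable}, the support has the minimal dimension, but the resulting bound for the support of the direct image is the whole cotangent bundle.

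We argue instead one variable at a time. After a localization on the cotangent bundle of $Y$ and a change of coordinates on $X$, we arrange that one coordinate $x$ satisfies a monic equation on the support. Because $K$ has characteristic $0$, this forces $\partial/\partial x$ to act injectively. A length count then shows that the cokernel has strictly smaller support (Lemma~\ref{L:one variable}). By induction, the Spencer complex on a coordinate chart becomes exact away from a subset of the expected dimension (Proposition~\ref{P:vanishing}).

This argument is local on $X$, which is why projectivity plays no role. Properness is needed only to show that the global cohomology is finitely generated.

\subsection{Relation to earlier work}

Several of our ingredients adapt known ideas.

\begin{itemize}
\item
Supports modulo $p$ and their relation to Ext groups are treated, for discretely valued $K$, by Ardakov and Wadsley \cite{aw-irreducible}. The use of the Raynaud--Gruson theorem to handle general $K$ follows Ardakov \cite{ardakov}. Our localization is an elementary form of $p$-adic microlocalization, for which see Abe \cite{abe} and Hallopeau \cite{hallopeau}.
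\item
Computing direct images one variable at a time goes back to Bernstein's theory of modules over the Weyl algebra \cite{bernstein}. Lemma~\ref{L:one variable}(a) rests on a Banach version of the classical fact that the kernel of $\partial/\partial x$ generates a polynomial module.
\item
Our finiteness argument follows Kiehl \cite{kiehl}, as Bode proposed, and uses free resolutions of diagrams in the manner of Forster--Knorr \cite{forster-knorr}. Bode \cite{bode-proper} earlier adapted Kiehl's method to the sheaf-theoretic pushforwards $R^if_*$ of coadmissible modules, under additional hypotheses. Lemma~\ref{L:ML} is a form of his Mittag-Leffler argument from \cite[\S 5]{bode-six}.
\item
For arithmetic $\calD$-modules with Frobenius structure, the analogous stability was conjectured by Berthelot, and proved by Caro \cite{caro} on smooth projective formal schemes. We make no use of that theory.
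\end{itemize}

\section{Supports modulo $p$}

This section sets up a dimension theory for modules over completed Weyl algebras, with no discreteness assumption on the valuation.

\setcounter{theorem}{0}
\begin{hypothesis}
We fix a complete nonarchimedean field $K$ of mixed characteristic $(0,p)$, with valuation ring $R$, maximal ideal $\frakm$, and residue field $k$. Modules are right modules unless we say otherwise. Rigid spaces are quasiseparated and quasiparacompact, and smooth ones are equidimensional. The empty set has dimension $-\infty$.

Maps of Banach modules are continuous. Exactness of a complex of Banach modules refers to the underlying abelian groups; the differentials are then strict by the open mapping theorem. For $E$ a Banach space or a $p$-adically complete $R$-module, $E\tate{t}$ denotes the power series in a tuple of variables $t$ with coefficients in $E$ tending to $0$.
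\end{hypothesis}

\subsection{Almost commutative algebras}

We often use two consequences of successive approximation. A $p$-adically separated module over a $p$-adically complete ring is finitely generated if its reduction modulo $p$ is. A complex of $p$-adically complete, $p$-torsion-free modules is exact if its reduction modulo $p$ is.

\begin{defn}
An $R$-algebra $\calA$ is \emph{almost commutative} if it is $p$-adically complete and $p$-torsion-free, and $\calA/p$ is a commutative $R/p$-algebra of finite presentation. We write $A = \calA[1/p]$ and $\overline{A} = \calA/\frakm\calA$, and similarly with other letters. The spectra of $\calA/p$ and $\overline{A}$ have the same underlying space.

A \emph{lattice} in a finitely generated $A$-module $N$ is a finitely generated $\calA$-submodule $L$ with $L[1/p] = N$. It is flat over $R$. We put $\overline{L} = L/\frakm L$.
\end{defn}

\begin{lemma} \label{L:finiteness}
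Let $L$ be a finitely generated module over an almost commutative algebra $\calA$.
\begin{enumerate}
\item[(a)]
If $L$ is $p$-torsion-free, then it is finitely presented and $p$-adically complete.
\item[(b)]
If $L$ is killed by a power of $p$, then every submodule $L'$ of $L$ contains a finitely generated submodule $G$ with $pL' \subseteq G$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (a), write $L = F/L'$ with $F$ finite free. By \cite[I, Th\'eor\`eme~3.4.6]{raynaud-gruson}, a finitely generated module over a finitely presented $R/p$-algebra is finitely presented if it is flat over $R/p$. This applies to $L/p$, so $L'/p = \ker(F/p \to L/p)$ is finitely generated. Hence $L'$ is finitely generated; being separated, it is complete. Since $L' \cap p^aF = p^aL'$ for all $a$, it is closed in $F$, and $L$ is complete.

For (b), if $K$ is discretely valued then $L$ is noetherian. Otherwise, suppose that $p^bL = 0$ and choose $c \in \frakm$ such that $c^b$ divides $p$. By \cite[Satz~5.1]{kiehl}, any submodule $E$ of a finitely generated $R\tate{t}$-module has a finitely generated submodule containing $cE$. Apply this to the $b$ graded pieces of the filtration $L' \cap p^jL$ and lift the generators to $L'$. The resulting submodule contains $c^bL'$.
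\end{proof}

\begin{remark} \label{R:closed}
By Lemma~\ref{L:finiteness}(a), a saturated submodule of a lattice is finitely generated. Thus $A$ is noetherian, a lattice in $N$ induces a lattice in every subquotient of $N$, and $N$ has a canonical Banach topology for which all submodules are closed.

It follows that a map $u: E' \to E$ of Banach $A$-modules with finitely generated cokernel has closed image. Indeed, extend $u$ to a surjection $E' \oplus A^a \to E$. This map is open, and the preimage of $u(E')$ is the direct sum of $E'$ and a submodule of $A^a$.
\end{remark}

\subsection{Localization and supports}

\begin{defn}
Fix nonzero elements $\hbar_1,\dots,\hbar_w \in pR$. The \emph{Weyl algebra} $\calW$ in the pairs of variables $(z_1,\zeta_1),\dots,(z_w,\zeta_w)$ is $R\tate{z,\zeta}$ with the associative product
\[
F \star G = \sum_{\alpha} \frac{\hbar^\alpha}{\alpha!}\, (\partial_\zeta^\alpha F)(\partial_z^\alpha G).
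\]
It is the completed algebra of differential operators generated by the $z_i$ and the $\zeta_i = \hbar_i\, \partial/\partial z_i$.

For $h \in k[z,\zeta]$ nonzero, with lift $\tilde{h} \in R[z,\zeta]$, let $\calW_h$ be the $p$-adic completion of $R[z,\zeta,\tilde{h}^{-1}]$. It does not depend on the lift. The operators $\partial_\zeta^\alpha/\alpha!$ preserve $\calW_h$, so the same formula makes $\calW_h$ an almost commutative algebra. We call such an algebra $\calC$ a \emph{localized Weyl algebra}. From $\calC$ we obtain others, denoted $\calC_h$ and $\calC\tate{x,\xi}$, by inverting a further nonzero element $h \in \overline{C}$ or by adjoining further pairs of variables.
\end{defn}

\begin{defn}
Let $\calC$ be a localized Weyl algebra, let $h \in \overline{C}$ be nonzero, and let $E$ be a Banach $C$-module. Choose an open bounded $\calC$-submodule $L$ of $E$, let $L_h$ be the $p$-adic completion of $L \otimes_{\calC} \calC_h$, and put $E_h = L_h[1/p]$. This is independent of $L$ and functorial in $E$, and $(E_h)_{h'} = E_{hh'}$.
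\end{defn}

\begin{lemma} \label{L:localization}
The module $L_h$ is $p$-torsion-free and $L_h/p = (L/p)[h^{-1}]$. The functor $E \mapsto E_h$ takes short exact sequences of Banach modules to short exact sequences.
\end{lemma}
\begin{proof}
The rings $\calC/p^a$ and $\calC_h/p^a$ are flat over $\mathbb{Z}/p^a$, and modulo $p$ the second is a localization of the first. By the flatness criterion for the central nilpotent element $p$, the second is flat over the first. Tensoring the exact sequences
\[
0 \to L/p^{a} \xrightarrow{\,p\,} L/p^{a+1} \to L/p \to 0
\]
with $\calC_h/p^{a+1}$ and passing to the limit proves the first assertion. In a short exact sequence of Banach modules, an open bounded submodule of the middle term induces such submodules of the outer terms. These form a sequence which is exact modulo every $p^a$, and we tensor and pass to the limit again.
\end{proof}

\begin{defn} \label{D:support}
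Let $N$ be a finitely generated $C$-module with lattice $L$. Its \emph{support} $\Supp N \subseteq \Spec \overline{C}$ is the support of $L/p$, or equivalently of $\overline{L}$. By Lemma~\ref{L:localization}, we have $N_h = 0$ if and only if $h$ vanishes on $\Supp N$. Hence the support is independent of $L$, it is empty only for $N=0$, and the support of an extension is the union of the supports of the two ends. The same definitions apply to left modules.

If $N$ is finitely generated over $C\tate{x,\xi}$ and $h \in \overline{C}$, the same lemma shows that $N_h$ is finitely generated over $C_h\tate{x,\xi}$, with support $\Supp N \cap \{h \neq 0\}$.
\end{defn}

\begin{lemma} \label{L:grade}
Let $\calW$ be a Weyl algebra in $w$ pairs of variables, and let $N$ be a nonzero finitely generated $W$-module. Then
\[
\min\{j: \Ext^j_W(N,W) \neq 0\} = 2w - \dim \Supp N.
\]
\end{lemma}
\begin{proof}
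By Lemma~\ref{L:finiteness}(a), a lattice $L$ in $N$ has a resolution $P$ by finite free $\calW$-modules. By flatness over $R$, the reduction $\overline{P}$ resolves $\overline{L}$. In degree $j$ of the dual complex $P^\vee$, let $Z$ be the module of cocycles and let $Z'$ be the saturation of the module of coboundaries. Then $Z/Z'$ is a lattice in $\Ext^j_W(N,W)$. The reductions of $Z$ and $Z'$ embed in $\overline{P}^\vee$, where they lie between the coboundaries and the cocycles. Therefore
\[
\Supp \Ext^j_W(N,W) \subseteq \Supp \Ext^j_{\overline{W}}(\overline{L}, \overline{W}).
\]
Since $\overline{W}$ is a polynomial ring, the right side is contained in $\Supp N$, has codimension at least $j$, and is empty for $j < 2w - \dim \Supp N$. This gives one inequality.

The same statements hold for left modules. In particular, $W$ has finite injective dimension on both sides, so the biduality spectral sequence gives a finite filtration of $N$ by subquotients of the modules $\Ext^i_W(\Ext^j_W(N,W),W)$. Thus $\Supp N$ lies in the union of the supports of the $\Ext^j_W(N,W)$. This gives the other inequality.
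\end{proof}

\section{A vanishing theorem for Koszul complexes}
\label{sec:vanishing}

We now prove the local statement which replaces Kashiwara's estimate for characteristic varieties (Proposition~\ref{P:vanishing}).

\setcounter{theorem}{0}
\begin{hypothesis}
In \S\ref{sec:vanishing}, let $\calC$ be a localized Weyl algebra and put
\[
\calA = \calC\tate{x_1,\dots,x_r,\xi_1,\dots,\xi_r},
\]
where $\xi_ix_i - x_i\xi_i = \hbar$ does not depend on $i$. Let $N$ be a finitely generated $A$-module. Let $\Kos(N)$ be the Koszul complex of the commuting operators $\xi_1,\dots,\xi_r$ on $N$, in degrees $-r,\dots,0$. It is a complex of Banach $C$-modules.
\end{hypothesis}

\subsection{One variable}

We first show what goes wrong with the naive estimate.

\begin{example} \label{exa:inseparable}
Take $r=1$, and let $\calC$ be the Weyl algebra in one pair $(y,\eta)$ with the same $\hbar$. Let $N$ be the quotient of $A$ by the right ideal generated by the commuting elements $\xi - px^{p-1}y$ and $\eta - x^p$. This is an integrable connection of rank $1$ on the bidisc, with support $\{\xi = 0, \eta = x^p\}$. Reduction modulo $p$ shows only that the support of $N/N\xi$ lies in the image of $\Supp N \cap \{\xi=0\}$ in $\Spec \overline{C}$, and this image is the whole plane.
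\end{example}

\begin{lemma} \label{L:one variable}
Suppose that $r=1$ and that some monic polynomial $g \in \overline{C}[x]$ vanishes on $\Supp N$.
\begin{enumerate}
\item[(a)] The operator $\xi$ is injective on $N$.
\item[(b)] The $C$-module $Q = N/N\xi$ is finitely generated.
\item[(c)] We have $\dim \Supp Q \leq \dim \Supp N - 1$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (a), suppose that $v\xi = 0$ for some $v \neq 0$. Give the finitely generated $C$-module $N_0 = vC$ its canonical topology. Make $N_0\tate{x}$ into an $A$-module by letting $\xi$ act as $-\hbar\, d/dx$. This module is generated by $v$, and its support is $\Supp N_0 \times \mathbb{A}^1 \times \{0\}$. As $\xi$ kills $N_0$, multiplication defines a continuous $A$-linear map $\varphi: N_0\tate{x} \to N$.

We claim that $\varphi$ is injective. Its kernel is closed and stable under $d/dx$ and $\theta = x\,d/dx$. The operator
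\[
\Pi_l = \prod_{i=1}^l \left(1 - \frac{\theta}{i}\right)
\]
multiplies $x^j$ by an integer, which is $1$ for $j=0$ and $0$ for $1 \leq j \leq l$. So for $u = \sum_j u_jx^j$ in the kernel, $\Pi_l u$ tends to $u_0$ as $l \to \infty$. Thus $u_0$ lies in the kernel, which means that $u_0=0$. Applying this to the derivatives of $u$ gives $j!\,u_j = 0$ for all $j$, proving the claim. It follows that $\Supp N$ contains $\Supp N_0 \times \mathbb{A}^1 \times \{0\}$, on which $g$ cannot vanish. This contradiction proves (a).

For (b), let $L$ be a lattice in $N$. A power of a monic lift of $g$ kills $L/(pL + L\xi)$, so this module is finitely generated over $\calC/p$. Lift generators to $v_1,\dots,v_a \in L$. The map $\calC^a \oplus L \to L$ given by the $v_i$ and by $\xi$ is surjective modulo $p$, hence surjective. So $L/L\xi$ is finitely generated over $\calC$, and then so is $L/L\xi^l$ for every $l$.

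For (c), we may assume that $N \neq 0$. Put $d = \dim \Supp N$, and suppose that $\Supp Q$ contains a point $\frakq$ whose closure has dimension at least $d$. The set $Z = \Supp N \cap \{\xi=0\}$ is finite over $\Spec \overline{C}$. Let $z$ be a point of $Z$ whose image specializes to $\frakq$. The closure of $z$ has dimension at least $d$, hence exactly $d$. So $z$ lies over $\frakq$ and is a generic point of $\Supp N$. Summing over these finitely many points, we obtain
\begin{equation} \label{eq:length}
\length_{\overline{C}_\frakq} (\overline{L}/\overline{L}\xi^l)_\frakq \leq \sum_z [\kappa(z):\kappa(\frakq)] \length_{\overline{A}_z} \overline{L}_z < \infty,
\end{equation}
and the bound is independent of $l$.

On the other hand, by (a), the $C$-module $N/N\xi^l$ has a filtration with $l$ graded pieces, each isomorphic to $Q$. The image $L_l$ of $L$ in $N/N\xi^l$ is a lattice over $\calC$, and the graded pieces of the induced filtration on $L_l$ are lattices in $Q$. These are flat over $R$, so their reductions are the graded pieces of a filtration of $\overline{L}_l$. Each reduction is nonzero at $\frakq$, because the support of $Q$ does not depend on the lattice. Hence $(\overline{L}_l)_\frakq$ has length at least $l$. Since $\overline{L}_l$ is a quotient of $\overline{L}/\overline{L}\xi^l$, this contradicts \eqref{eq:length} for large $l$.
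\end{proof}

\subsection{Several variables}

\begin{remark} \label{R:coordinates}
Up to rescaling its terms by powers of $\hbar$, the complex $\Kos(N)$ is the Spencer complex $N \otimes_{K\tate{x}} \bigwedge^{-\bullet} \Der(K\tate{x})$, whose definition involves no coordinates. In particular, for positive integers $a_1,\dots,a_{r-1}$, its isomorphism class is unchanged if we use the new Weyl variables
\[
x_i' = x_i - x_r^{a_i}, \quad \xi_i' = \xi_i \quad (i<r), \qquad x_r' = x_r, \quad \xi_r' = \xi_r + \sum_{i<r} a_ix_r^{a_i-1}\xi_i.
\]
\end{remark}

\begin{prop} \label{P:vanishing}
Let $e \geq 0$ be an integer with $\dim \Supp N \leq r+e$. Let $t_0,\dots,t_e$ be distinct variables of $\calC$. Then there exists a nonzero $h \in k[t_0,\dots,t_e]$ such that $\Kos(N)_h$ is exact.
\end{prop}
\begin{proof}
We use induction on $r$. The image of $\Supp N$ under
\[
(x_1,\dots,x_r,t_0,\dots,t_e): \Spec \overline{A} \to \mathbb{A}^{r+e+1}_k
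\]
is not dense, so some nonzero $g \in k[t][x]$ vanishes on $\Supp N$. If $r=0$, take $h=g$.

If $r>0$, make a change of variables as in Remark~\ref{R:coordinates}, with $a_i = b^i$ for $b$ large. As in the proof of Noether normalization, the leading coefficient of $g$ as a polynomial in $x_r$ then becomes a nonzero element $h_1 \in k[t]$. Apply Lemma~\ref{L:one variable} to $N_{h_1}$, the pair $(x_r,\xi_r)$, and the coefficient algebra
\[
\calC' = \calC_{h_1}\tate{x_1,\dots,x_{r-1},\xi_1,\dots,\xi_{r-1}}.
\]
We obtain an exact sequence of Banach $C'$-modules
\[
0 \to N_{h_1} \xrightarrow{\,\xi_r\,} N_{h_1} \to Q \to 0
\]
in which $Q$ is finitely generated and $\dim \Supp Q \leq r-1+e$. By induction, there is a nonzero $h_2 \in k[t]$ such that $\Kos(Q)_{h_2}$ is exact. By Lemma~\ref{L:localization}, the sequence stays exact after localizing at $h_2$, so $\Kos(N)_{h_1h_2} \to \Kos(Q)_{h_2}$ is a quasi-isomorphism. We may thus take $h = h_1h_2$.
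\end{proof}

\section{Direct images at a fixed level}
\label{sec:level}

We next construct Banach approximations to a proper direct image. We show that their cohomology is finitely generated and satisfies the desired dimension bound.

\subsection{Charts}

\begin{defn}
A \emph{chart} is an affinoid space $U$ with an \'etale morphism $(x_1,\dots,x_r)$ to the closed unit polydisc. We call these coordinates \emph{finite} if the morphism is finite. Let $\partial_1,\dots,\partial_r$ be the dual derivations, and let $\frako \subset \calO(U)$ be an affine formal model. For $m$ so large that $p^m\partial_i(\frako) \subseteq p\frako$ for all $i$, the differential operators
\[
\sum_\alpha a_\alpha (p^m\partial)^\alpha \qquad (a_\alpha \in \frako, \ a_\alpha \to 0)
\]
form an almost commutative algebra. Inverting $p$ gives a Banach algebra $D_m(U)$, which does not depend on $\frako$.
\end{defn}

We use the following foundational results. They are proved in \cite[\S 3, Lemma~8.4]{st} and \cite{aw1}, and extended to general $K$ in \cite{ardakov} and \cite[\S\S 2, 6]{bode-six}.

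\begin{prop} \label{P:foundations}
Let $U$ be a chart, let $V \subseteq U$ be an affinoid subdomain with the same coordinates, and let $\calM$ be a coadmissible $\Dcap_U$-module. Put $M_m(U) = \calM(U) \otimes_{\Dcap(U)} D_m(U)$. The following hold with $m$ ranging over all sufficiently large integers.
\begin{enumerate}
\item[(a)]
We have $\Dcap(U) = \varprojlim D_m(U)$, and $D_m(U)$ is flat on both sides over $D_{m+1}(U)$ and over $\Dcap(U)$.
\item[(b)]
The module $M_m(U)$ is finitely generated and $\calM(U) = \varprojlim M_m(U)$. Every system of finitely generated $D_m(U)$-modules compatible with base extension arises in this way from a coadmissible $\Dcap_U$-module.
\item[(c)]
The ring $D_m(V)$ is flat on both sides over $D_m(U)$, and $M_m(V)$ is the base extension of $M_m(U)$ to $D_m(V)$.
\item[(d)]
The left module $\Ext^j_{\Dcap(U)}(\calM(U),\Dcap(U))$ is coadmissible, and its base extension to $D_m(U)$ is $\Ext^j_{D_m(U)}(M_m(U),D_m(U))$.
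\end{enumerate}
\end{prop}

\begin{defn}
Let $\delta \geq 0$ be an integer. A coadmissible module $\calM$ on a smooth space $X$ has \emph{defect at most $\delta$} if for every chart $U$ in $X$,
\[
\Ext^j_{\Dcap(U)}(\calM(U),\Dcap(U)) = 0 \qquad (j < \dim X - \delta).
\]
By Proposition~\ref{P:foundations}, these groups are the sections of a coadmissible sheaf, so it suffices to check this on an admissible covering by charts. In the notation of \cite{abw}, the condition reads $d(\calM) \leq \dim X + \delta$. Thus $\calM$ is \emph{weakly holonomic} if it has defect at most $0$.
\end{defn}

The next two lemmas reduce questions of dimension to Weyl algebras. The first is due to Achinger \cite[Proposition~6.10]{achinger}; we include a proof for our base field.

\begin{lemma} \label{L:finite coordinates}
Every chart $U$ admits finite coordinates.
\end{lemma}
\begin{proof}
Rescale the coordinates $x_i$ to have supremum norm less than $1$. By Noether normalization, choose a finite morphism $(g_1,\dots,g_r)$ from $U$ to the unit polydisc. Put $x_i' = x_i + g_i^{p^a}$. For $a$ large, the matrix $(\partial_j x_i')$ differs from the identity by entries of supremum norm less than $1$, so $x'$ is \'etale. Moreover, $x'$ has the same reduction as the finite morphism $(g_1^{p^a},\dots,g_r^{p^a})$. A morphism of affinoids is finite if and only if its reduction is \cite[Theorem~6.3.5/1]{bgr}, so $x'$ is finite.
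\end{proof}

\begin{lemma} \label{L:trace}
Let $U$ be a chart with finite coordinates. Put $D = D_m(U)$, and let $W \subseteq D$ be the Weyl algebra over $K$ in the variables $x_i$ and $\xi_i = p^m\partial_i$. Then every finitely generated $D$-module $E$ is finitely generated over $W$, and $\Ext^j_D(E,D) \cong \Ext^j_W(E,W)$ for all $j$.
\end{lemma}
\begin{proof}
We have $D = \calO(U) \otimes_{K\tate{x}} W = W \otimes_{K\tate{x}} \calO(U)$, so $D$ is finite projective over $W$. The trace $\Tr: \calO(U) \to K\tate{x}$ commutes with the $\partial_i$, so $\tau = \Tr \otimes 1: D \to W$ is a map of $W$-bimodules. Since the trace pairing is perfect, there are finitely many $b_l, b_l^* \in \calO(U)$ with
\[
u = \sum_l b_l\, \tau(b_l^*u) = \sum_l \tau(ub_l)\, b_l^*
\]
for all $u \in \calO(U)$, and hence for all $u \in D$. Therefore $u \mapsto \tau(u\,\cdot\,)$ is an isomorphism $D \to \Hom_W(D,W)$ of right $D$-modules. The claim follows by adjunction.
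\end{proof}

\begin{remark} \label{R:defect support}
By Lemmas~\ref{L:grade} and~\ref{L:trace}, a coadmissible module on a chart $U$ with finite coordinates has defect at most $\delta$ if and only if, for all large $m$, the support of $M_m(U)$ over $W$ has dimension at most $\dim U + \delta$. In particular, this condition passes to coadmissible subquotients and to extensions.
\end{remark}

\subsection{Spencer complexes}

For affinoids $U \subseteq U'$ over an affinoid $Y$, recall that $U \Subset_Y U'$ means that there is a surjection $\calO(Y)\tate{t} \to \calO(U')$ such that each $t_j$ has supremum norm less than $1$ on $U$.

\begin{hypothesis} \label{H:small}
For the rest of \S\ref{sec:level}, let $f: X \to Y$ be a proper morphism of smooth spaces of dimensions $r$ and $s$, and let $\calM$ be a coadmissible $\Dcap_X$-module. Assume that $Y$ is a chart, with coordinates $y_1,\dots,y_s$, and that $X$ has finite coverings by charts $\frakU = \{U_i\}$ and $\frakU' = \{U'_i\}$ with $U_i \Subset_Y U'_i$. For $I$ a nonempty set of indices, the corresponding intersections then satisfy $U_I \Subset_Y U'_I$.

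For each affinoid $U$ contained in some $U_i'$, fix finite coordinates $x$ on $U$, and an affine formal model $\frako_U$ which is finite over $R\tate{x}$ and contains the $f^*y_j$. Such a model exists because power-bounded elements of $\calO(U)$ are integral over $R\tate{x}$.
\end{hypothesis}

\begin{remark} \label{R:small}
Every proper morphism of smooth spaces satisfies Hypothesis~\ref{H:small} over the members of an admissible covering of the target. Indeed, the definition of properness provides affinoids $U_i \Subset_Y U_i'$, and we need only refine them to charts. Choose functions $g_l$ generating the unit ideal of $\calO(U_i')$, such that $\Omega^1$ has a basis of differentials of power-bounded functions over the locus $g_l \neq 0$. Choose $c \in K^\times$ with $\max_l |g_l| \geq |c|$ on $U_i'$. Then replace the pair $U_i, U_i'$ by the pairs
\[
U_i \cap \{|g_l| \geq |c|\} \Subset_Y U_i' \cap \{|g_l| \geq |pc|\}.
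\]
The hypothesis is also preserved by passing to an affinoid subdomain of $Y$.
\end{remark}

\begin{defn} \label{D:levels}
Fix a large integer $n$. Put $B = D_n(Y)$, with almost commutative model $\calB$, and put $\eta_j = p^n\partial/\partial y_j$. For $U$ as above, define the Banach right $B$-module
\[
T(U) = \calO(U) \hotimes_{\calO(Y)} B = \calO(U)\tate{\eta}.
\]
Each vector field $\theta$ on $U$ acts on $T(U)$ from the left by the bounded $B$-linear operator
\[
\theta(a \otimes b) = \theta(a) \otimes b + \sum_j a\,\theta(f^*y_j) \otimes p^{-n}\eta_j b.
\]

Consider a finite set of such affinoids, closed under intersection. A \emph{system of levels} assigns to each member $U$ an integer $m = m(U)$, subject to the following conditions. We write $D_U = D_m(U)$, $M_U = M_m(U)$, and $\xi_i = p^m\partial_i$.
\begin{enumerate}
\item[(i)]
The integer $m$ is large enough for parts (a), (b), (d) of Proposition~\ref{P:foundations}, and each $\xi_i$ maps $\frako_U\tate{\eta}$ into $p\frako_U\tate{\eta}$.
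\item[(ii)]
For members $V \subseteq U$, restriction extends to a continuous homomorphism $D_U \to D_V$.
\end{enumerate}
Once $m(V)$ is fixed, (ii) holds for all large $m(U)$ if $U \neq V$, since the $\xi_i$ then have small norm in $D_V$. Choosing the levels from smaller affinoids to larger ones, we see that arbitrarily large systems of levels exist.
\end{defn}

\begin{lemma} \label{L:tor}
Let $V \subseteq U$ be charts with sufficiently large levels, such that restriction extends to $D_U \to D_V$. (We allow $V=U$ with two different levels.) Then $M_U \Lotimes_{D_U} D_V = M_V$.
\end{lemma}
\begin{proof}
For $m$ large, the map $\Dcap(V) \to D_V$ factors through the algebra $D_m(V)$ formed with the coordinates of $U$. By Proposition~\ref{P:foundations}(a) and (c),
\[
M_U \Lotimes_{D_U} D_V = \calM(U) \Lotimes_{\Dcap(U)} D_V = M_m(V) \Lotimes_{D_m(V)} D_V = \calM(V) \Lotimes_{\Dcap(V)} D_V = M_V. \qedhere
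\]
\end{proof}

\begin{defn} \label{D:spencer}
For $E$ a Banach $D_U$-module, vector fields act from the right on $E \hotimes_{\calO(U)} T(U) = E\tate{\eta}$ by $(v \otimes t)\theta = v\theta \otimes t - v \otimes \theta t$. Let
\[
\Spen(E) = \bigl(E \hotimes_{\calO(U)} T(U)\bigr) \otimes_{\calO(U)} \textstyle\bigwedge^{-\bullet} \Der(\calO(U))
\]
be the associated Spencer complex. It is a complex of Banach $B$-modules, exact as a functor of $E$, and compatible with restriction. In coordinates it is the Koszul complex of $\xi_1,\dots,\xi_r$ on $E\tate{\eta}$.

Let $S_n(\frakU)$ be the total complex of the alternating \v{C}ech complex of $I \mapsto \Spen(M_{U_I})$, and define $S_n(\frakU')$ in the same way. These are bounded complexes of Banach $B$-modules. We abbreviate $S_n(\frakU)$ to $S_n$.
\end{defn}

\begin{lemma} \label{L:spencer}
If $P \to E$ is a resolution by finite free $D_U$-modules, then the natural maps
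\[
\Spen(E) \leftarrow \Tot \Spen(P) \to P \otimes_{D_U} T(U)
\]
are quasi-isomorphisms.
\end{lemma}
\begin{proof}
The first is a quasi-isomorphism because $\Spen$ is exact. For the second, we must show that $\Spen(D_U) \to T(U)$ is a resolution. By condition (i), this augmented complex has an integral model built from $\frako_U\tate{\xi,\eta}$ and $\frako_U\tate{\eta}$. Its reduction modulo $p$ is the augmented Koszul complex of the variables $\xi_i$ on $(\frako_U/p)[\xi,\eta]$, which is exact.
\end{proof}

\begin{lemma} \label{L:independence}
Increasing the system of levels changes $S_n$ by a quasi-isomorphism. The restriction map $S_n(\frakU') \to S_n(\frakU)$ is a quasi-isomorphism.
\end{lemma}
\begin{proof}
By Lemma~\ref{L:tor}, a free resolution of $M_U$ at one level induces a free resolution at any lower level. Both give the same complex $P \otimes T(U)$, so the first assertion follows from Lemma~\ref{L:spencer}.

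Now take a system of levels on all intersections of members of $\frakU$ and $\frakU'$. Suppose that one such intersection $U$ is covered by others $V_l$, and let $P$ be a free resolution of $M_U$. By Lemmas~\ref{L:tor} and~\ref{L:spencer}, the map from $\Spen(M_U)$ to the \v{C}ech complex of the $\Spen(M_{V_J})$ is quasi-isomorphic to the map from $P \otimes_{D_U} T(U)$ to the \v{C}ech complex of the $P \otimes_{D_U} T(V_J)$. This is a quasi-isomorphism by Tate's acyclicity theorem.

Consequently, adding one member to a covering does not change the cohomology. So the projections from $S_n(\frakU \sqcup \frakU')$ to $S_n(\frakU)$ and to $S_n(\frakU')$ are quasi-isomorphisms. The refinement map $S_n(\frakU') \to S_n(\frakU \sqcup \frakU')$ is a section of the second projection, and its composite with the first is the restriction map.
\end{proof}

\subsection{Finiteness and base change}

\begin{defn} \label{D:compact}
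Let $\calA$ be almost commutative. A map $u: E' \to E$ of Banach $A$-modules is \emph{compact} if for every bounded subset $L'$ of $E'$ and every open $\calA$-submodule $L$ of $E$, the image of $u(L')$ in $E/L$ lies in a finitely generated $\calA$-submodule.

A Banach module is \emph{topologically free} if it is a completed direct sum of copies of $A$. If $E'$ is a quotient of a topologically free module, and the images in $E$ of the basis vectors tend to $0$, then $u$ is compact. For example, $T(U_I') \to T(U_I)$ is compact over $B$: use the monomials in the functions $t_j$ witnessing $U_I \Subset_Y U_I'$.
\end{defn}

\begin{prop} \label{P:finite}
The $B$-modules $H^i(S_n)$ are finitely generated, and the differentials of $S_n$ have closed images.
\end{prop}
\begin{proof}
Consider diagrams consisting of a finitely generated $D_{U_I'}$-module for each $I$, with compatible restriction maps for $I \subseteq J$. The \emph{free diagram} on one generator at $I$ has value $D_{U'_J}$ for $J \supseteq I$ and $0$ otherwise. Every diagram is a quotient of a finite sum of free diagrams, and the kernel is again a diagram because the rings are noetherian. So we may resolve $I \mapsto M_{U'_I}$ by a complex $P$ of finite sums of free diagrams. Form the total \v{C}ech complexes
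\begin{equation} \label{eq:small complexes}
E' = \Tot \bigoplus_I P_I \otimes_{D_{U'_I}} T(U'_I), \qquad E = \Tot \bigoplus_I P_I \otimes_{D_{U'_I}} T(U_I).
\end{equation}
By Lemmas~\ref{L:tor}, \ref{L:spencer}, and~\ref{L:independence}, both are quasi-isomorphic to $S_n$, and the restriction $u: E' \to E$ is a quasi-isomorphism. In each degree, $u$ is a finite direct sum of maps $T(U_I') \to T(U_I)$, so it is compact.

Fix $i$, and choose open bounded $\calB$-submodules $L' \subset E'^i$, $L \subset E^i$, and $L^- \subset E^{i-1}$. Let $Z'$ and $Z$ be the modules of cocycles in $L'$ and $L$. Since $u$ is surjective on cohomology, the open mapping theorem gives an integer $a \geq 0$ with
\[
p^aZ \subseteq u(Z') + dL^-.
\]
By compactness and Lemma~\ref{L:finiteness}(b), there is a finitely generated $\calB$-submodule $G$ of $u(Z')$ with $p\,u(Z') \subseteq G + p^{a+2}L$. The error terms here are cocycles, so they lie in $p^{a+2}Z$. Hence
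\[
p^{a+1}Z \subseteq G + dL^- + p^{a+2}Z.
\]
Iterating, and using the completeness of $\calB$ and $L^-$, we get $p^{a+1}Z \subseteq G + dL^-$. So $G$ generates $H^i(E)$ over $B$. The last assertion follows from Remark~\ref{R:closed}.
\end{proof}

\begin{prop} \label{P:base change}
Let $V \subseteq Y$ be an affinoid subdomain, and let $n \geq n'$ be sufficiently large. Put $B' = D_{n'}(V)$, and let $S_{n'}(V)$ be the complex associated to $f^{-1}(V) \to V$ and the covering induced by $\frakU$. Then the natural maps
\[
H^i(S_n) \otimes_B B' \to H^i(S_{n'}(V))
\]
are isomorphisms.
\end{prop}
\begin{proof}
By Lemma~\ref{L:independence}, we may choose the levels over $V$ first, and then take those over $Y$ so large that all restriction maps are defined. Let $E$ be as in \eqref{eq:small complexes}. With $\eta'_j = p^{n'}\partial/\partial y_j$, we have
\[
T(U) \hotimes_B B' = \calO(U \cap f^{-1}(V))\tate{\eta'}.
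\]
So by Lemmas~\ref{L:tor} and~\ref{L:spencer}, the complex $E \hotimes_B B'$ is quasi-isomorphic to $S_{n'}(V)$.

Topologically free Banach $B$-modules are projective with respect to surjections, and every Banach module is a quotient of one. Call a Banach module \emph{acyclic} if some, and hence any, resolution by topologically free modules remains a resolution after applying $\hotimes_B B'$. As usual, a bounded above exact complex of acyclic modules remains exact after applying $\hotimes_B B'$. (The total complex of a Cartan--Eilenberg resolution is contractible, and it computes the completed tensor product.)

Each $T(U)$ is acyclic. To see this, write $\calO(U)$ as a quotient of $\calO(Y)\tate{t}$ and resolve it by a complex $Q$ of finite free $\calO(Y)\tate{t}$-modules. Then $Q\tate{\eta}$ is a topologically free resolution of $T(U)$. Its base change is $(Q \otimes_{\calO(Y)\tate{t}} \calO(V)\tate{t})\tate{\eta'}$, which is again a resolution because $\calO(V)\tate{t}$ is flat over $\calO(Y)\tate{t}$.

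By Proposition~\ref{P:finite}, there is a quasi-isomorphism $F \to E$ from a bounded above complex of finite free $B$-modules. Its cone is a bounded above exact complex of acyclic modules. Hence $F \otimes_B B' \to E \hotimes_B B'$ is a quasi-isomorphism. Since $B'$ is flat over $B$ by Proposition~\ref{P:foundations}, the claim follows.
\end{proof}

\subsection{The dimension estimate}

\begin{prop} \label{P:dimension}
Suppose that the coordinates on $Y$ are finite and that $\calM$ has defect at most $\delta$. Then $\Ext^j_B(H^i(S_n),B) = 0$ for all $i$ and all $j < s-\delta$.
\end{prop}
\begin{proof}
We may assume that $\delta < s$. Put $e = s+\delta$, and let $\calC$ be the Weyl algebra in the variables $y,\eta$, so that $C \subseteq B$.

Fix $U = U_I$, and let $L$ be a lattice in $M_U$ over $\frako_U\tate{\xi}$. As $\frako_U$ is finite over $R\tate{x}$, the module $L$ is also a lattice over the Weyl algebra in $x,\xi$. By Lemmas~\ref{L:grade} and~\ref{L:trace}, the support of $\overline{L}$ over $k[x,\xi]$ has dimension at most $r+\delta$.

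The actions in Definition~\ref{D:spencer} make $N = M_U\tate{\eta}$ a module over $C\tate{x,\xi}$, with $\Kos(N) \cong \Spen(M_U)$. The submodule
\[
L\tate{\eta} = L \hotimes_{R\tate{y}} \calC
\]
is stable under $\calC\tate{x,\xi}$; here we use that the $f^*y_j$ lie in $\frako_U$. By condition (i) of Definition~\ref{D:levels}, its reduction modulo $p$ is $(L/p)[\eta]$, with $x$ and $\xi$ acting on the coefficients. So $L\tate{\eta}$ is a lattice in $N$. Moreover, $\overline{L}[\eta]$ is already finitely generated over the subring $k[x,\xi,\eta]$ of $k[x,\xi,y,\eta]$, so its dimension may be computed over that subring. Thus
\[
\dim \Supp N \leq r+\delta+s = r+e.
\]

Now choose any $e+1$ of the $2s$ variables $y,\eta$. For each $I$, Proposition~\ref{P:vanishing} gives a nonzero polynomial $h_I$ in these variables such that $\Spen(M_{U_I})_{h_I}$ is exact. For $h = \prod_I h_I$, it follows that $(S_n)_h$ is exact. By Proposition~\ref{P:finite}, the module $H = H^i(S_n)$ is finitely generated over $B$, hence over $C$, and the differentials of $S_n$ have closed images. Lemma~\ref{L:localization} therefore gives $H_h = 0$. That is, $h$ vanishes on $\Supp H$.

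We have shown that no coordinate projection $\Supp H \to \mathbb{A}^{e+1}_k$ has dense image. Hence $\dim \Supp H \leq e$, and we conclude by Lemmas~\ref{L:grade} and~\ref{L:trace}.
\end{proof}

\section{The direct image theorem}

It remains to take the limit over $n$. Since $f_+$ is defined using bornologies, we must keep track of bounded sets in doing so.

\subsection{Bounded families}

\begin{defn}
For $\Lambda$ a set and $E$ a Fr\'echet space, let $\ell^\infty(\Lambda,E)$ be the space of bounded families in $E$ indexed by $\Lambda$. This functor commutes with countable inverse limits. On Banach spaces it is exact, by the open mapping theorem.
\end{defn}

\begin{lemma} \label{L:ML}
Let $(E_n)$ be an inverse sequence of Banach modules over an affinoid algebra, whose transition maps are compact and have dense images. Then $\varprojlim^1 \ell^\infty(\Lambda,E_n) = 0$ for every set $\Lambda$.
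\end{lemma}
\begin{proof}
Let $\frako$ be an affine formal model, and let $L \subset E_n$ be an open $\frako$-submodule. The image of a bounded family in $E_{n+1}$ lies in $F+L$ for some finitely generated $\frako$-submodule $F$ of $E_n$. By density, we may take the generators of $F$ to come from $E_{n+2}$. The image is then congruent modulo $L$ to the image of a bounded family in $E_{n+2}$.

Let $G_n$ be the closure of the image of $\ell^\infty(\Lambda,E_{n+1})$ in $\ell^\infty(\Lambda,E_n)$. We have just shown that $G_{n+1} \to G_n$ has dense image. So $\varprojlim^1 G_n = 0$ by the topological Mittag-Leffler theorem \cite[Chapitre~0, 13.2.4]{ega3}. The two inverse systems are pro-isomorphic, which proves the claim.
\end{proof}

\subsection{Passage to the limit}

\begin{defn}
We work in Bode's derived category of complete bornological $\Dcap$-modules. Coadmissible modules embed exactly and fully faithfully in its heart, their sections over affinoids being given the bornology of bounded subsets \cite[Theorem~1.2]{bode-six}. For $f: X \to Y$ a morphism of smooth spaces, the \emph{direct image} of a right module is
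\[
f_+\calM = Rf_*\bigl(\calM \Lotimes_{\Dcap_X} \Dcap_{X \to Y}\bigr), \qquad \Dcap_{X \to Y} = \calO_X \otimes_{f^{-1}\calO_Y} f^{-1}\Dcap_Y,
\]
where the tensor products are completed \cite[\S 7]{bode-six}. Left modules are treated by side-changing, which preserves coadmissibility and dimension.
\end{defn}

\begin{remark} \label{R:compute}
Under Hypothesis~\ref{H:small}, the direct image has the usual explicit description. Tensoring the Spencer resolution of $\calO_X$ \cite[\S 6]{bode-six} with $\Dcap_{X \to Y}$ gives a flat resolution of $\Dcap_{X \to Y}$. So $\calM \Lotimes \Dcap_{X \to Y}$ is represented by the complex of sheaves whose sections over a chart $U$ form the Spencer complex of the Fr\'echet space
\[
\calM(U) \hotimes_{\calO(Y)} \Dcap(Y) = \varprojlim_{m,n} M_m(U)\tate{p^n\partial/\partial y}.
\]
This space is the module of sections over $U \times Y$ of the direct image of $\calM$ along the graph of $f$, which is coadmissible by Kashiwara's equivalence \cite{aw2}, \cite[Theorem~1.3(ii)]{bode-six}. In particular, the terms of the complex have no higher cohomology on charts. Hence $R\Gamma(Y,f_+\calM)$ is represented by the total \v{C}ech complex $S_\infty$ of this complex for the covering $\frakU$.
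\end{remark}

\begin{theorem} \label{T:main}
Let $f: X \to Y$ be a proper morphism of smooth rigid analytic spaces over $K$, and let $\calM$ be a coadmissible $\Dcap_X$-module.
\begin{enumerate}
\item[(a)]
Each $H^i(f_+\calM)$ is a coadmissible $\Dcap_Y$-module. Locally on $Y$, all but finitely many of them vanish.
\item[(b)]
If $\calM$ has defect at most $\delta$, then so does each $H^i(f_+\calM)$. In particular, if $\calM$ is weakly holonomic, then so is each $H^i(f_+\calM)$.
\end{enumerate}
\end{theorem}
\begin{proof}
The assertions are local on $Y$, so by Remark~\ref{R:small} we may assume Hypothesis~\ref{H:small}. For each large $n$ choose a system of levels $m_n$, with $m_n(U)$ strictly increasing in $n$ for every $U$. Then $S_\infty = \varprojlim S_n$, and this complex is bounded. Put $H^i_n = H^i(S_n)$. By Proposition~\ref{P:finite}, and Proposition~\ref{P:base change} with $V=Y$, the limit $H^i = \varprojlim H^i_n$ is a coadmissible $\Dcap(Y)$-module whose base extension to $D_n(Y)$ is $H^i_n$.

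In each degree, the map $S_{n+1} \to S_n$ is a finite sum of $\calO(U)$-linear maps
\[
M_{m_{n+1}}(U)\tate{p^{n+1}\partial/\partial y} \to M_{m_n}(U)\tate{p^n\partial/\partial y}.
\]
These have dense images. They are also compact: if the $v_l$ generate $M_{m_{n+1}}(U)$, then the source is a quotient of the topologically free module on the elements $v_l(p^{m_{n+1}}\partial)^\alpha \otimes (p^{n+1}\partial/\partial y)^\beta$, and the images of these tend to $0$. For the same reason, the maps $H^i_{n+1} \to H^i_n$ are compact over $\calO(Y)$ with dense images. So Lemma~\ref{L:ML} applies to both systems.

Since $S_n$ has closed images, we have $H^i(\ell^\infty(\Lambda,S_n)) = \ell^\infty(\Lambda,H^i_n)$. The Milnor exact sequence now gives
\[
H^i(\ell^\infty(\Lambda,S_\infty)) = \varprojlim \ell^\infty(\Lambda,H^i_n) = \ell^\infty(\Lambda,H^i)
\]
for every set $\Lambda$. Taking $\Lambda$ to be a point, we get $H^i(S_\infty) = H^i$. For general $\Lambda$, we find that bounded sets of coboundaries have bounded sets of primitives, and that bounded subsets of $H^i$ lift to bounded sets of cocycles. In other words, $S_\infty$ is a strict complex of bornological spaces, and its cohomology is $H^i$ with its canonical bornology.

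The same argument applies over every affinoid subdomain $V$ of $Y$. With Proposition~\ref{P:base change}, it shows that
\[
H^i(R\Gamma(V,f_+\calM)) = \varprojlim_n H^i_n \otimes_{D_n(Y)} D_n(V),
\]
naturally in $V$. The right side is the module of sections over $V$ of the coadmissible sheaf associated to $H^i$. This sheaf is therefore $H^i(f_+\calM)$, proving (a).

For (b), use Lemma~\ref{L:finite coordinates} to choose the coordinates on $Y$ to be finite. The claim then follows from Proposition~\ref{P:dimension} and Proposition~\ref{P:foundations}(d).
\end{proof}

\subsection{Consequences}

\begin{cor}
Let $f: X \to Y$ be a proper morphism of smooth spaces, with $Y$ quasicompact. Then $f_+$ preserves bounded complexes with coadmissible cohomology, and bounded complexes with weakly holonomic cohomology.
\end{cor}
\begin{proof}
Apply Theorem~\ref{T:main} to the cohomology sheaves, and use truncation triangles together with Remark~\ref{R:defect support}.
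\end{proof}

\begin{cor}
On a smooth proper rigid analytic space over $K$, every coadmissible $\Dcap$-module has finite-dimensional de Rham cohomology.
\end{cor}
\begin{proof}
Take $Y$ to be a point in Theorem~\ref{T:main}(a).
\end{proof}

\begin{cor} \label{C:gauss-manin}
Suppose that $K$ is discretely valued with perfect residue field. Let $j: U \to X$ be a Zariski open immersion of smooth spaces, let $g: Z \to U$ be smooth and proper, and put $\calE = R^qg_*\Omega^\bullet_{Z/U}$. Then $R^ij_*\calE$ is a weakly holonomic $\Dcap_X$-module for all $i$ and $q$.
\end{cor}
\begin{proof}
We may assume that $X$ is affinoid and that $U$ is dense. As in \cite[\S 10]{abw}, Temkin's embedded desingularization \cite{temkin} gives a projective morphism $f: X' \to X$, with $X'$ smooth, which is an isomorphism over $U$ and for which the complement of $j': U \to X'$ is an algebraic strict normal crossings divisor. By \cite[Theorem~B]{bode-wiersig}, the sheaf $j'_*\calE$ is coadmissible and weakly holonomic, and $R^ij'_*\calE = 0$ for $i>0$.

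We have $R^ij_*\calE \cong H^i(f_+j'_*\calE)$; this is the reduction by which \cite{bode-wiersig} passes from Theorem~B to Theorem~C. To check it, change sides and use Remark~\ref{R:compute}. The Spencer complex of $j'_*\calE$ relative to $f$ is obtained by applying $j'_*$ to the Spencer complex of $\calE$ relative to $j$, and the latter is a resolution of $\calE$. Its terms are acyclic for $j'_*$, because the complement of a principal divisor in a chart is an increasing union of affinoids with dense restriction maps. Now apply Theorem~\ref{T:main}(b).
\end{proof}

\begin{remark}
Bode \cite{bode-holonomic} has introduced a different notion of holonomicity for complexes, defined by requiring coadmissibility to persist under certain functors. Bode and Wiersig also expect the individual sheaves $R^ij_*\calE$ to be holonomic in that sense, and they indicate that this should follow from the stability of weak holonomicity under projective direct images \cite[\S 1]{bode-wiersig}. Theorem~\ref{T:main} supplies this input, but we do not carry out the deduction here.
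\end{remark}

\end{document}
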